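\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\cL{\mathcal L}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\vt{\vartheta}
\newcommand\md{^{\boldsymbol\cdot}}

\title{Existence of time-periodic flows of a viscous heat-conducting ideal gas through a finite interval with large inflow-outflow data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Keywords}: Time-periodic solutions, open systems, gas dynamics, Leray--Schauder degree.
\end{center}

\begin{abstract}
We prove that the 1D Navier--Stokes equations of a heat-conducting ideal gas with constant coefficients have a time-periodic classical solution on a bounded interval for all positive, time-periodic inflow-outflow data, whatever their amplitude and period. We show also that, for bounded data, periodic or not, every global solution eventually satisfies pointwise and $H^1$ bounds independent of its initial state. Both results rest on a weighted identity at the outlet, by which the heat lost there outweighs the work spent in compressing the gas.
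\end{abstract}

\section{Introduction}
In this paper, we consider a viscous, heat-conducting ideal gas driven through a tube of finite length. Density, velocity and temperature are prescribed at the inlet, and velocity and temperature at the outlet. All five may vary in time and be arbitrarily large. We ask whether the gas can accumulate mass or energy without bound, and whether periodic driving always admits a periodic response.

For constant data, steady solutions solve an ODE. They were constructed for all amplitudes in \cite{MZ} (isentropic case) and \cite{BMZ} (full equations). For time-dependent data there is no such reduction, and the usual energy method fails for two reasons. The total mass is not conserved. Moreover, the boundaries do work at a rate comparable to the total energy, while the entropy production controls only the logarithm of the temperature. Existing large-data results avoid these difficulties by changing the constitutive laws.

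\subsection{Description of main results}
Our main result (Theorem \ref{main}) is that the ideal gas equations \eqref{ns} have a $T$-periodic classical solution, with positive density and temperature, for every choice of positive, $T$-periodic $C^2$ boundary data. There is no restriction on the data, the period, or the positive physical constants.

This is deduced from a second result (Theorem \ref{diss}), which does not require periodicity: the system is {\it dissipative in the sense of Levinson}. After a finite time, every global solution has density and temperature bounded above and below, and $H^1$ norm bounded, by constants that depend only on the boundary data and the physical constants.

The new ingredient is Lemma \ref{outlet}. We follow the length $\ell(t)$ of a layer at the outlet, defined by an exponential weight in the mass, momentum and energy lying downstream. An exact identity for $\ell$ shows that, up to a time derivative and lower-order terms, the heat lost through the outlet exceeds {\it any prescribed multiple} of the compressive stress there. This large multiple absorbs the work done at both ends and yields a Lyapunov functional (Proposition \ref{lyap}).

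\subsection{Discussion and open problems}
Periodic flows of large amplitude in a {\it closed} tube were found by Matsumura and Nishida \cite{MN} for an isothermal gas. For heat-conducting fluids in closed containers, see \cite{VZ} for small data. See \cite{FMNP,FGS} for large weak solutions, with a radiative term in the pressure and transport coefficients that grow with temperature.

With inflow and outflow, the closest results are due to Abbatiello and Feireisl \cite{AF}, who construct periodic solutions of the barotropic system, and to Feireisl and Kwon \cite{FK}, who prove Levinson dissipativity of the full system. Both treat weak solutions in two and three dimensions. Both assume a hard-sphere pressure, which bounds the density a priori. For permeable boundaries, \cite{FK} requires also a viscosity growing like $\theta$, a conductivity growing like $\theta^\beta$ with $\beta>6$, and a net outflow of volume. In our setting the last condition reads $u_1>u_0$, and it gives the pressure work a favorable sign. Our results are one-dimensional, but they need none of these assumptions and concern classical solutions. To our knowledge, neither question had been answered for the ideal gas.

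We use several known tools. The ballistic energy \eqref{bal} is that of \cite{CF,FK}. Lemma \ref{kaz} and the $L^2$ estimate of the temperature adapt those of Kazhikhov and Shelukhin \cite{KS}, and the variable $w$ of \eqref{w} goes back to Kanel' \cite{Ka}. The functional $\Gamma$ of Lemma \ref{inlet} is a localized form of the standard pressure estimate \cite{Li}. In Section \ref{s:exist}, the deformation to constant data, for which entropy forces uniqueness, is the device used in \cite{BMZ} to compute a Brouwer degree for the steady problem.

We do not address uniqueness or stability of the periodic solutions, nor uniformity of the waiting time in Theorem \ref{diss}. Solvability of the initial value problem is not used; on this subject see \cite{KS,Be} and the references there. Our method relies on the outflow, and so leaves open the case of a closed tube driven by a piston of arbitrary speed. The multi-D problem for the ideal gas is also beyond its reach.

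\section{Preliminaries}
\subsection{Equations of motion}
Write $\dot f=f_t+uf_x$. The equations for density $\rho$, velocity $u$ and temperature $\theta$ on $0\le x\le1$ are
\begin{equation}\label{ns}
\dot\rho=-\rho u_x,\qquad \rho\dot u=\sigma_x,\qquad c_v\rho\dot\theta=\sigma u_x+\kappa\theta_{xx},
\end{equation}
where $\sigma=\mu u_x-p$, $p=R\rho\theta$, and $\mu,\kappa,R,c_v$ are positive constants. The boundary conditions are
\begin{equation}\label{BC}
(\rho,u,\theta)(0,t)=(\rho_0,u_0,\theta_0)(t),\qquad (u,\theta)(1,t)=(u_1,\theta_1)(t).
\end{equation}
We assume that, for some $\Lambda\ge1$, each of these five functions $f$ is $C^1$ and satisfies
\begin{equation}\label{data}
\Lambda^{-1}\le f\le\Lambda,\qquad |f'|\le\Lambda .
\end{equation}
By a {\it solution} we mean a classical one: $\rho\in C^1$ and $u,\theta\in C^{2,1}$ up to the boundary, with $\rho,\theta>0$. It is {\it global} if it is defined for all $t\ge0$.

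We write $\int$ for $\int_0^1dx$, $\|\cdot\|_q$ for the norm of $L^q(0,1)$, $\|\cdot\|=\|\cdot\|_2$, and $f(0),f(1)$ for boundary values. A prime on a function of time denotes its derivative. Until Section \ref{s:exist}, the constants $C,c>0$ depend only on $\Lambda,\mu,\kappa,R,c_v$, unless stated otherwise.

\subsection{Balance laws}
Set
\begin{gather*}
E=c_v\theta+\tfrac12u^2,\qquad s=c_v\ln\theta-R\ln\rho,\qquad W=\kappa\theta+\tfrac\mu2u^2,\\
M=\int\rho,\qquad V=\int(p+\rho u^2),\qquad D=\int\Big(\frac{\mu u_x^2}{\theta}+\frac{\kappa\theta_x^2}{\theta^2}\Big).
\end{gather*}
Thus $M$ is the mass, $V$ is comparable to the energy $\int\rho E$, and $D$ is the entropy production. Since $\theta(0)=\theta_0$ and $V\ge RM\min\theta$,
\begin{equation}\label{log}
\|\ln\theta\|_\infty\le C(1+\sqrt D),\qquad M\le Ve^{C(1+\sqrt D)} .
\end{equation}
The mass fluxes, stresses and heat losses at the two ends are
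\[
j_0=\rho_0u_0,\quad j_1=\rho(1)u_1,\quad \sigma_i=\sigma(i),\quad Q_0=\kappa\theta_x(0),\quad Q_1=-\kappa\theta_x(1).
\]
Of these, only $j_0\in[\Lambda^{-2},\Lambda^2]$ is given. For any $C^1$ function $f$,
\begin{equation}\label{tr}
\begin{aligned}
\Big(\int\rho f\Big)'&=\int\rho\dot f+j_0f(0)-j_1f(1),\\
\Big(\int f\Big)'&=\int(\dot f+fu_x)+u_0f(0)-u_1f(1).
\end{aligned}
\end{equation}
In particular $M'=j_0-j_1\le\Lambda^2$. From \eqref{ns},
\begin{equation}\label{Es}
\rho\dot E=(\sigma u+\kappa\theta_x)_x=(W_x-pu)_x,\qquad \rho\theta\dot s=\mu u_x^2+\kappa\theta_{xx}.
\end{equation}
For an affine function $\psi(x)$, we have also
\begin{equation}\label{vir}
\Big(\int\psi\rho u\Big)'=\psi(1)(\sigma_1-j_1u_1)-\psi(0)(\sigma_0-j_0u_0)+\psi_x\big(V-\mu(u_1-u_0)\big).
\end{equation}

Let $\bar u,\bar\theta$ be the functions affine in $x$ with the same boundary values as $u,\theta$. Put $z=u-\bar u$, $\vt=\theta-\bar\theta$ and $g=c_v\theta-\bar\theta s$. By \eqref{tr} and \eqref{Es}, the ballistic energy $\cB=\int\rho(\frac12z^2+g)$ satisfies
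\begin{equation}\label{bal}
\begin{aligned}
\cB'+\int\bar\theta\Big(\frac{\mu u_x^2}{\theta}+\frac{\kappa\theta_x^2}{\theta^2}\Big)
={}&\bar u_x\int\sigma+\kappa\bar\theta_x\ln\frac{\theta_1}{\theta_0}-\int\rho\big(z\dot{\bar u}+s\dot{\bar\theta}\big)\\
&+j_0g(0)-j_1g(1).
\end{aligned}
\end{equation}

\subsection{Particle paths}
A {\it path} is a solution of $X'=u(X,t)$. As $u>0$ at both ends, a path followed backward can leave $[0,1]$ only through $x=0$. If it does, we call that time $\eta$ its {\it entry time}. The function $m=\int_0^x\rho$ satisfies $\dot m=j_0$. Hence paths entering during $d\eta$ carry the mass $j_0(\eta)\,d\eta$, and
\begin{equation}\label{age}
\text{a path present at time $t$ has been in $[0,1]$ for a time at most }\Lambda^2M(t).
\end{equation}

\begin{lemma}\label{kaz}
Let $v=1/\rho$. There is a function $Y(x,t)$ such that
\begin{equation}\label{rep}
(ve^{-Y})\md=\frac R\mu\,\theta e^{-Y}
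\end{equation}
and, for all $x,y$ and $\tau\le t$,
\begin{equation}\label{oscY}
|Y(x,t)-Y(y,\tau)|\le C\Big(\sqrt{MV}(t)+\sqrt{MV}(\tau)+\int_\tau^t(1+V)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\mu Y=\int_0^x\rho u-\int(1-x)\rho u+\int_0^t\big(\mu(u_1-u_0)-V\big)\,d\tau .
\]
Then \eqref{oscY} follows from $\int\rho|u|\le\sqrt{MV}$. We have $(\int_0^x\rho u)\md=\sigma-\sigma_0+j_0u_0$, so \eqref{vir} with $\psi=1-x$ gives $\mu\dot Y=\sigma$. Finally, $\mu\dot v=\mu vu_x=v\sigma+R\theta$.
\end{proof}

\section{The Lyapunov functional}
The unknown boundary terms $\sigma_0,\sigma_1,Q_0,Q_1$ appear in the balances of energy and entropy, and have no sign. Our first task is to eliminate them.

\begin{proposition}\label{lyap}
For every global solution there is a $C^1$ function $\cL(t)$ such that
\begin{gather}
\cL'+c(D+V)\le C,\label{L1}\\
-C\le\cL\le C\Big(1+V+M(1+\sqrt D)+\int\rho\ln_+\rho\Big).\label{L2}
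\end{gather}
\end{proposition}

The proof uses two lemmas, one for each end of the tube.

\begin{lemma}[Outlet]\label{outlet}
Let $A(t)$ be $C^1$, with $A\ge A_*>0$, $|A'|\le KA$ and $AW(1)\le u_1/2$. Then there is a $C^1$ function $\ell(t)\in(0,1]$ such that
\begin{equation}\label{out}
(\ln\ell)'+\frac{u_1}{2\ell}\le AQ_1+\Big(\frac1\mu-Au_1\Big)\sigma_1+C\Big(1+j_1+\ln\frac1\ell\Big),
\end{equation}
where $C$ depends also on $A_*$ and $K$.
\end{lemma}

\begin{proof}
Set
\[
h=B+AE-\frac u\mu,\qquad B=\frac1{A_*}\Big[\Big(\frac1\mu+\frac R\kappa\Big)^2+\frac R{\kappa\mu}\Big].
\]
Since $AE/2\ge Au^2/4$, and $Au^2/4+k^2/A\ge k|u|$ for every $k$, we have
\begin{equation}\label{h}
h\ge\frac{AE}2+\frac R\kappa\Big(|u|+\frac1{\mu A}\Big).
\end{equation}
Define
\[
n=\int_x^1\rho h,\qquad \omega=e^{-n},\qquad \ell=\int\omega .
\]
Then $0<\omega\le1$ and $\omega_x=\rho h\omega>0$, so that $\omega(0)\le\ell\le1$. By \eqref{ns} and \eqref{Es},
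\[
\dot n=A(u_1\sigma_1-Q_1)-A(W_x-pu)+\frac{\sigma-\sigma_1}\mu+A'\int_x^1\rho E-j_1h(1).
\]
We insert this into $\ell'=\int\omega(u_x-\dot n)+u_0\omega(0)-u_1$. We then use $u_x-\sigma/\mu=p/\mu$ and
\[
\int\omega W_x=W(1)-\omega(0)W(0)-\int\rho hW\omega .
\]
The result is the identity
\begin{equation}\label{key}
\begin{aligned}
\ell'={}&\ell\Big[AQ_1+\Big(\frac1\mu-Au_1\Big)\sigma_1+j_1h(1)\Big]-\big(u_1-AW(1)\big)+\big(u_0-AW(0)\big)\omega(0)\\
&-\int\rho\omega\Big[AhW+AR\theta u-\frac{R\theta}\mu\Big]-A'\int\omega\int_x^1\rho E .
\end{aligned}
\end{equation}
By \eqref{h}, $AhW\ge A\kappa\theta h\ge AR\theta|u|+R\theta/\mu$, so the last bracket is nonnegative. Again by \eqref{h}, $|A'|\int_x^1\rho E\le2Kn$. Jensen's inequality gives $\int\omega n=-\int\omega\ln\omega\le\ell\ln(1/\ell)$. Finally, $u_1-AW(1)\ge u_1/2$, $u_0\omega(0)\le\Lambda\ell$ and $h(1)\le C$. Dividing \eqref{key} by $\ell$, we obtain \eqref{out}.
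\end{proof}

\begin{remark}
For a steady solution with $\sigma_1<0$, and a small constant $A=A_*$, identity \eqref{key} gives $Q_1\ge|\sigma_1|/(2\mu A)-C/A^2$. Optimizing in $A$, we see that the heat loss grows at least quadratically with the compressive stress, whereas the work grows linearly.
\end{remark}

\begin{lemma}[Inlet]\label{inlet}
There are a function $P(t)\ge0$ and $C^1$ functions $\cG(t),\Gamma(t)$ such that, with $Z=(1+\sqrt V)(1+\sqrt D+P^{1/4})$,
\begin{gather}
\cG'\le Q_0+C\big(P+\sqrt{DP}+Z\big),\qquad \Gamma'+P\le-\sigma_0+CZ,\label{in1}\\
0\le\cG\le C,\qquad |\Gamma|\le CZ,\qquad -\sqrt V\le\Gamma\le\sqrt V+\mu\int\rho\ln(1+\rho).\label{in2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi=(1-x)e^{-m}$ and $r=(1-x)\rho$. Then $\Phi(0)=1$, $\Phi(1)=0$ and
\[
\Phi_x=-(1+r)e^{-m},\qquad \dot\Phi=-j_0\Phi-ue^{-m},\qquad \dot r=-\rho u-ru_x .
\]
Note that $\int\rho e^{-m}\le1$ whatever the total mass, and hence $\int\rho|u|e^{-m}\le\sqrt V$. Fix a $C^2$ convex function $G$ with $G'=-1$ on $(0,\Lambda]$ and $G=0$ on $[2\Lambda,\infty)$. Define
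\[
P=\int\rho p\,\Phi,\qquad \cG=c_v\int\rho\,G(\theta)\Phi,\qquad \Gamma=\int\rho\Phi\big(u+\mu\ln(1+r)\big).
\]
We have $\ln(1+r)\le\ln(1+r\theta)+\|\ln\theta\|_\infty$ and $\ln^2(1+y)\le C\sqrt y$. Also $P=R\int\rho e^{-m}r\theta$. With \eqref{log} and the Cauchy--Schwarz inequality, these give
\begin{equation}\label{lnr}
\Big(\int\rho e^{-m}\ln^2(1+r)\Big)^{1/2}\le C(1+\sqrt D+P^{1/4}).
\end{equation}
The bounds \eqref{in2} follow.

Since $G'(\theta_0)=-1$, \eqref{tr} and an integration by parts yield
\[
\cG'=Q_0+\int G'\sigma u_x\Phi-\kappa\int G''\theta_x^2\Phi+\kappa\int G'\theta_x(1+r)e^{-m}+c_v\int\rho G\dot\Phi+c_vj_0G(\theta_0).
\]
On the support of $G'$ we have $\theta\le2\Lambda$. Thus $G'\sigma u_x\le|G'|p^2/(4\mu)\le C\rho p$, and the first integral is at most $CP$. For the same reason the third integral is at most $C\sqrt D(1+\sqrt P)$. The term in $G''$ is nonpositive, and the last two terms are at most $C(1+\sqrt V)$. This proves the first inequality in \eqref{in1}.

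For the second, we use $\int\Phi\sigma_x=-\sigma_0+\int\sigma(1+r)e^{-m}$, $\rho\Phi=re^{-m}$, and $(1+r)-\frac{r^2}{1+r}=1+\frac r{1+r}$. We find
\begin{align*}
\Gamma'+P+\sigma_0={}&-\int pe^{-m}+\mu\int u_xe^{-m}+\mu\int\frac r{1+r}(u_x-\rho u)e^{-m}\\
&-\int\rho\big(u+\mu\ln(1+r)\big)\big(j_0\Phi+ue^{-m}\big)+j_0\big(u_0+\mu\ln(1+\rho_0)\big).
\end{align*}
The terms $-\int pe^{-m}$ and $-\int\rho u^2e^{-m}$ are nonpositive. Next,
\[
\int u_xe^{-m}=u_1e^{-M}-u_0+\int\rho ue^{-m}\le C(1+\sqrt V).
\]
Since $(r/(1+r))^2\le r\le\rho$, we have $\int\frac r{1+r}|u_x|\le C\sqrt{DV}$. The remaining terms are at most $CZ$ by \eqref{lnr}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lyap}]
Let $\theta_*=1/(2\Lambda)$ and $a_i=1-\theta_*/\theta_i\in[\frac12,1)$. By \eqref{tr} and \eqref{Es}, the free energy $H=\int\rho(E-\theta_*s)$ satisfies
\begin{equation}\label{H}
H'+\theta_*D\le u_1\sigma_1-u_0\sigma_0-a_0Q_0-a_1Q_1+C(1+j_1)-\theta_*Rj_1\ln j_1 .
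\end{equation}
For constants $N>N_0\ge2\Lambda$ to be chosen, set
\[
\beta=\mu\big(N-(1-a_1)u_1\big),\qquad A=\frac{a_1}\beta,\qquad b=N_0-u_0,\qquad \psi=N_0+(N-N_0)x .
\]
Then $\frac12\mu N\le\beta\le\mu N$, $\frac12N_0\le b\le N_0$, $|\beta'|+|b'|\le C$ and $|A'|\le CA$. As $A$ is of order $1/N$, Lemma \ref{outlet} applies for $N$ large. Define
\[
\cL=H+\beta\ln\ell+a_0\cG+b\Gamma-\int\psi\rho u .
\]
Our choice of $\beta$ gives $\beta A=a_1$ and $\beta(1/\mu-Au_1)=N-u_1$. Hence \eqref{out}, \eqref{in1}, \eqref{in2} and \eqref{vir} give
\begin{align*}
(\beta\ln\ell)'&\le a_1Q_1+(N-u_1)\sigma_1-\frac{\beta u_1}{2\ell}+C_N\Big(1+j_1+\ln\frac1\ell\Big),\\
(a_0\cG)'&\le a_0Q_0+C\big(P+\sqrt{DP}+Z\big),\\
(b\Gamma)'&\le-(N_0-u_0)\sigma_0-\tfrac12N_0P+CN_0Z,\\
-\Big(\int\psi\rho u\Big)'&\le-N\sigma_1+N_0\sigma_0-(N-N_0)V+C_N(1+j_1),
\end{align*}
where $C$ is independent of $N_0$ and $N$, while $C_N$ is not. When we add these to \eqref{H}, {\it all four boundary terms cancel}. Moreover,
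\[
C_N\Big(j_1+\ln\frac1\ell\Big)-\theta_*Rj_1\ln j_1\le\frac{\beta u_1}{4\ell}+C_N'.
\]
We are left with
\[
\cL'+\theta_*D+\tfrac12N_0P+(N-N_0)V+\frac{\beta u_1}{4\ell}\le C(P+\sqrt{DP})+CN_0Z+C_N .
\]
First fix $N_0$ so that $C(P+\sqrt{DP})\le\frac14\theta_*D+\frac14N_0P$. By Young's inequality, $CN_0Z\le\frac14\theta_*D+\frac14N_0P+C_0(1+V)$, with $C_0$ independent of $N$. Then fix $N\ge N_0+C_0+1$, large enough for Lemma \ref{outlet}. We obtain
\begin{equation}\label{L3}
\cL'+c(D+V+1/\ell)\le C,
\end{equation}
which contains \eqref{L1}.

The upper bound in \eqref{L2} follows from \eqref{log}, \eqref{in2} and $\ell\le1$. For the lower bound, note that
\[
H\ge cV-CM+\theta_*R\int\rho\ln\rho,\qquad \Big|\int\psi\rho u\Big|\le N\sqrt{MV},\qquad b\Gamma\ge-N_0\sqrt V .
\]
Since $\theta_*R\rho\ln\rho-C\rho$ is bounded below, we get $\cL\ge\mu N\ln\ell-C$. Thus \eqref{L3} implies $\cL'\le C-ce^{-\cL/(\mu N)}$. Suppose that $ce^{-\cL/(\mu N)}\ge2C$ at some time. This then remains true at all later times, and the positive function $e^{\cL/(\mu N)}$ decreases at a rate at least $c/(2\mu N)$. That is impossible for a global solution. Hence $\cL\ge-C$.
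\end{proof}

\noindent{\bf Conclusion}: {\it The outflow bounds the time averages of energy and entropy production, with no prior knowledge of the mass.}

\section{Dissipativity}
We fix a global solution and write $[f]_t=\int_t^{t+1}f\,d\tau$. A statement holds {\it eventually} if it holds for all $t\ge t_0$. The time $t_0$ may depend on the solution, but the constants may not.

\subsection{Mass, energy and density}

\begin{lemma}\label{dens}
Let $J=[t-\frac13,t]$. If $M\le K$ on $J$ and $\int_J(D+V)\le K$, then $\int\rho\ln_+^2\rho\le C_K(1+V)$ at time $t$. If also $V\le K$ on $J$, then $\rho(\cdot,t)\le C_K$.
\end{lemma}

\begin{proof}
On a path present throughout $J$, \eqref{rep} gives $v(t)\ge\frac R\mu\int_J\theta e^{Y(t)-Y(\tau)}d\tau$. By Jensen's inequality, \eqref{log} and \eqref{oscY},
\[
\ln\rho(t)\le C_K\big(1+\sqrt{V(t)}\big).
\]
On a path with entry time $\eta\in J$, it gives $v(t)\ge e^{Y(t)-Y(\eta)}/\rho_0(\eta)$, so that
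\[
\ln\rho(t)\le C_K\big(1+\sqrt{V(t)}+\sqrt{V(\eta)}\big).
\]
This proves the second claim. For the first, square these bounds and integrate against $\rho\,dx$, which equals $j_0\,d\eta$ on paths of the second kind.
\end{proof}

\begin{lemma}\label{mass}
Eventually $M+[D+V]_t\le C$.
\end{lemma}

\begin{proof}
Suppose that $[D+V]_t\le K$. Choose $\tau_0\in[t,t+\frac13]$ and $\tau_1\in[t+\frac23,t+1]$ at which $D+V\le3K$. By \eqref{log} and $M'\le\Lambda^2$, we have $M\le C_K$ on $[\tau_0,t+1]$. Lemma \ref{dens} and \eqref{L2} then give $\cL(\tau_1)\le C_K$, and \eqref{L1} gives $\cL(t+1)\le C_K$.

Now take $K=(C+1)/c$, with $C,c$ from \eqref{L1}. If $[D+V]_t>K$, then $\cL(t+1)\le\cL(t)-1$. In either case $\cL(t+1)\le\max\{\cL(t)-1,C\}$, so eventually $\cL\le C$. As $\cL\ge-C$, integrating \eqref{L1} bounds $[D+V]_t$. The first paragraph then bounds $M$.
\end{proof}

By \eqref{age}, there is now a constant $\tau_*$ such that eventually every path present at time $t$ has an entry time $\eta\ge t-\tau_*$.

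\begin{lemma}\label{zero}
Eventually $V\le C$ and $C^{-1}\le\rho\le C$.
\end{lemma}

\begin{proof}
Lemmas \ref{dens} and \ref{mass} and \eqref{log} give $\int\rho s^2\le C(1+D+V)$. In \eqref{bal} we have $|\dot{\bar u}|+|\dot{\bar\theta}|\le C(1+|u|)$ and $-j_1g(1)\le Cj_1-R\theta_1j_1\ln j_1\le C$. Hence $\cB$ and $\cB'$ are both at most $C(1+D+V)$, and eventually $\cB\le C$. Since $M\le C$, we have also $\cB\ge cV-C$. Thus $V\le C$, and Lemma \ref{dens} gives $\rho\le C$.

To bound $v$, we need the time integral of $\theta$ along a path. Let $X(t)\in[0,1]$ be any $C^1$ curve, and let $k=\min(x,X)-xX$ be the Green function of $-\partial_x^2$. Testing $(\rho E)_t+(\rho uE+pu)_x=W_{xx}$ with $k$ gives
\[
\Big(\int\rho Ek\Big)'=\int\rho Ek_t+\int(\rho E+p)uk_x-W(X)+(1-X)W(0)+XW(1).
\]
As $|k_t|\le|X'|$, $|k_x|\le1$ and $V\le C$, we obtain
\begin{equation}\label{green}
\int_{t_1}^{t_2}\theta(X(\tau),\tau)\,d\tau\le C+C\int_{t_1}^{t_2}\big(1+\|u\|_\infty+|X'|\big)\,d\tau .
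\end{equation}
Taking $X$ constant and integrating over $X$, we get $[\|\theta\|_1]_t\le C(1+[\|u\|_\infty]_t)$. On the other hand, $\|u\|_\infty\le\Lambda+C\sqrt{D\|\theta\|_1}$, so that $[\|u\|_\infty]_t\le C+C[\|\theta\|_1]_t^{1/2}$. Therefore $[\|u\|_\infty]_t\le C$.

Now take for $X$ a path. Then \eqref{green} gives $\int_\eta^t\theta\,d\tau\le C$ along it. Integrating \eqref{rep} from $\eta$ to $t$ and using \eqref{oscY}, we conclude that $v\le C$.
\end{proof}

\subsection{Temperature and derivatives}
We use the uniform Gronwall lemma in the following form. If $y,d,a,f\ge0$, $y'+d\le ay+f$ and $\int_t^{t+2}a\le C$, then
\begin{equation}\label{gron}
\sup_{[t+1,t+2]}y+[d]_{t+1}\le C\int_t^{t+2}(y+f).
\end{equation}
To see this, apply Gronwall's inequality from an initial time in $[t,t+1]$ and average over that time.

\begin{lemma}\label{L2est}
Eventually $\|\theta\|+[\|u_x\|^2+\|\theta_x\|^2]_t\le C$.
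\end{lemma}

\begin{proof}
By Lemma \ref{zero}, $\|\theta\|_1+\|u\|\le C$. Hence $\|\sqrt\theta\|_\infty\le C+C\sqrt{D\|\theta\|_1}$, and so $\|\theta\|^2\le C\|\theta\|_\infty\le C(1+D)$. Multiplying $\rho\dot z=\sigma_x-\rho\dot{\bar u}$ by $z$, we find
\[
\Big(\int\rho z^2\Big)'+\mu\|z_x\|^2\le C(1+\|\theta\|^2).
\]
Thus $[\|z_x\|^2]_t\le C$.

The function $e=c_v\vt+\frac12z^2$ vanishes at both ends and satisfies
\[
\rho\dot e=(\kappa\vt_x+\sigma z)_x+\sigma\bar u_x-\rho\big(z\dot{\bar u}+c_v\dot{\bar\theta}\big).
\]
Multiply this equation by $e$, and the equation for $z$ by $z^3$. Since $\sigma=\mu z_x+O(1+|\vt|)$ and $\|z\|_\infty\le\|z_x\|$, we obtain
\[
\Big(\int\rho e^2\Big)'+c\|\vt_x\|^2\le C\|zz_x\|^2+CF,\qquad \Big(\int\rho z^4\Big)'+c\|zz_x\|^2\le CF,
\]
where $F=(1+\|z_x\|^2)\big(1+\int(\vt^2+z^4)\big)$. For a large fixed $K$, the quantity $y=\int\rho(e^2+Kz^4)$ is comparable to $\int(\vt^2+z^4)$ and satisfies
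\[
y'+c\|\vt_x\|^2\le C(1+\|z_x\|^2)(1+y).
\]
As $y\le C(1+D+\|z_x\|^2)$, the claim follows from \eqref{gron}.
\end{proof}

In particular, eventually $[\|u\|_\infty^2+\|\theta\|_\infty^2]_t\le C$.

\begin{theorem}[Ultimate bounds]\label{diss}
Assume \eqref{data}. There is a constant $C_*=C_*(\Lambda,\mu,\kappa,R,c_v)$ such that every global solution of \eqref{ns}--\eqref{BC} satisfies, for all sufficiently large $t$,
\[
C_*^{-1}\le\rho,\theta\le C_*,\qquad \|(\rho,u,\theta)(t)\|_{H^1}^2+\int_t^{t+1}\big(\|u_{xx}\|^2+\|\theta_{xx}\|^2\big)\,d\tau\le C_* .
\]
\end{theorem}

\begin{proof}
Differentiating $\dot v=vu_x$ in $x$, in the sense of distributions, gives $(v_x)\md=vu_{xx}$. Since $vp_x=R\theta_x-pv_x$, the variable $w=u-\mu v_x$ satisfies along paths
\begin{equation}\label{w}
\dot w+\frac p\mu w=\frac{pu}\mu-R\theta_x,\qquad
w(0)=u_0-\frac\mu{u_0}\Big(\frac{u_x(0)}{\rho_0}-\Big(\frac1{\rho_0}\Big)'\Big).
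\end{equation}
The boundary value comes from $\dot v=vu_x$ at $x=0$. As $p>0$,
\begin{equation}\label{wpt}
|w(X(t),t)|\le C\big(1+|u_x(0,\eta)|\big)+C\int_\eta^t\big(|\theta_x|+\theta|u|\big)(X(\tau),\tau)\,d\tau .
\end{equation}
Raise this to the power $q\in\{2,4\}$ and integrate against $\rho\,dx$, which is conserved along paths. Since $t-\eta\le\tau_*$, we get
\begin{equation}\label{wq}
\|w(t)\|_q^q\le C\int_{t-\tau_*}^t\big(1+|u_x(0,\tau)|^q+\|\theta_x\|_q^q+\|\theta u\|_q^q\big)\,d\tau .
\end{equation}
The function $z_x$ has a zero, so $\|z_x\|_\infty^2\le2\|z_x\|\|z_{xx}\|$. With $q=2$ and Lemma \ref{L2est}, this gives
\begin{equation}\label{vx}
\|v_x(t)\|^2\le C+C\Big(\int_{t-\tau_*}^t\|z_{xx}\|^2d\tau\Big)^{1/2}.
\end{equation}

Next, multiply $z_t=\mu vz_{xx}-R\theta_x+pv_x-uu_x-\bar u_t$ by $-z_{xx}$:
\begin{equation}\label{zx}
(\|z_x\|^2)'+c\|z_{xx}\|^2\le C\Big(1+\|\theta_x\|^2+\|\theta\|_\infty^2\|v_x\|^2+\|u\|_\infty^2(1+\|z_x\|^2)\Big).
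\end{equation}
Let $k_n=[\|z_{xx}\|^2]_n$, and fix an integer $I\ge\tau_*$. By \eqref{gron}, \eqref{vx} and \eqref{zx}, for large $n$,
\[
k_{n+1}\le C+C(k_{n-I}+\dots+k_{n+1})^{1/2}.
\]
By Young's inequality, $k_{n+1}\le C+\frac12\max\{k_{n-I},\dots,k_n\}$. Hence $(k_n)$ is bounded and $\limsup k_n\le2C$. Returning to \eqref{vx} and \eqref{zx}, we find that eventually $\|v_x\|+\|u_x\|\le C$.

Now $\|\sigma\|\le C$, so $\|\sigma u_x\|^2\le C(1+\|z_{xx}\|^2)$. Multiplying the temperature equation by $-v\vt_{xx}$ gives
\[
(\|\vt_x\|^2)'+c\|\vt_{xx}\|^2\le C\big(1+\|z_{xx}\|^2+\|\theta_x\|^2\big).
\]
By \eqref{gron}, eventually $\|\theta_x\|+[\|\theta_{xx}\|^2]_t\le C$. In particular $\theta\le C$.

Finally, $\sigma u_x\ge-p^2/(4\mu)$ implies $\dot\theta-(\kappa v/c_v)\theta_{xx}+C\theta^2\ge0$. Each late interval $[t-1,t]$ contains a time at which $D\le C$, and there $\theta\ge c$ by \eqref{log}. Comparison with the solution of $y'=-Cy^2$ starting from $\min(c,\Lambda^{-1})$ bounds $\theta(\cdot,t)$ from below.
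\end{proof}

\section{Existence}\label{s:exist}
From now on the boundary data are positive, $C^2$ and $T$-periodic, so that \eqref{data} holds for some $\Lambda$. Constants may depend also on $T$ and on the $C^2$ norms of the data.

\subsection{Formulation as a fixed point problem}
We replace each boundary datum $f$ by $1-\lambda+\lambda f$, which preserves \eqref{data}, and we replace $R$ by $\nu R$. The pair $(\lambda,\nu)$ ranges over the arc
\[
\Pi=([0,1]\times\{1\})\cup(\{0\}\times[0,1]).
\]
Thus we first make the data constant, and then switch off the pressure. We keep the notation $\rho_0,u_i,\theta_i,\bar u,\bar\theta$ for the deformed data.

Let $\alpha=\frac14$. Let $\cX$ be the Banach space of $T$-periodic triples $U=(w,z,\vt)$ on $[0,1]\times\mathbb R$ with
\[
w\in C^{\alpha,\alpha/2},\qquad z,\vt\in C^{1+\alpha,(1+\alpha)/2},\qquad z=\vt=0\ \text{ at }x=0,1 .
\]
To $(\lambda,\nu,U)$ we associate
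\[
u=\bar u+z,\qquad \theta=\bar\theta+\vt,\qquad v=\frac1{\rho_0}+\frac1\mu\int_0^x(u-w),\qquad p=\frac{\nu R\theta}v .
\]
Recovering $v$ from $w$ in this way is what will make our map compact.

Extend $u$ by $u_0(t)$ for $x<0$ and by $u_1(t)$ for $x>1$. Let $X(\tau;x,t)$ be the path through $(x,t)$. For $L>1$, define the bounded open set $\cO_L\subset\Pi\times\cX$ by
\[
\|U\|_\cX<L,\qquad \min v>1/L,\qquad \min\theta>1/L,\qquad \max_tX(t-L;1,t)<0 .
\]
The last condition says that every path has spent a time less than $L$ in the tube. On $\overline{\cO_L}$, each $(x,t)$ has an entry time $\eta\in[t-L,t]$, determined by
\[
X(t-L;x,t)=-\int_{t-L}^\eta u_0\,d\tau .
\]
Since $u_0\ge\Lambda^{-1}$, both $X$ and $\eta$ are Lipschitz in $(x,t)$, with constants depending only on $L$ and $\|u\|_{C^{1,0}}$.

For $(\lambda,\nu,U)\in\overline{\cO_L}$, we solve in turn the linear $T$-periodic problems
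\begin{equation}\label{lin}
\begin{aligned}
u^+_t+uu^+_x-\mu vu^+_{xx}&=-vp_x,\\
c_v(\theta^+_t+u\theta^+_x)-\kappa v\theta^+_{xx}&=v(\mu u^+_x-p)u^+_x,\\
w^+_t+uw^+_x+\frac p\mu w^+&=\frac{pu}\mu-\nu R\theta^+_x .
\end{aligned}
\end{equation}
Here $u^+,\theta^+$ take the boundary values \eqref{BC}, and $w^+(0)$ is given by \eqref{w} with $u^+_x(0)$ in place of $u_x(0)$. We set
\[
\cT(\lambda,\nu,U)=(w^+,\,u^+-\bar u,\,\theta^+-\bar\theta).
\]

We need the following standard fact \cite{Lieb,LSU}. Let $a,b,f\in C^{\alpha,\alpha/2}$ be $T$-periodic, with $\min a>0$. Then $\phi_t+b\phi_x-a\phi_{xx}=f$, with $T$-periodic $C^2$ Dirichlet data, has a unique $T$-periodic solution in $C^{2+\alpha,1+\alpha/2}$. Its norm is bounded in terms of $T$, $\min a$ and the norms of $a,b,f$ and the data.

\begin{lemma}\label{compact}
The map $\cT:\overline{\cO_L}\to\cX$ is continuous and has precompact range. Its fixed points give $T$-periodic solutions $(1/v,u,\theta)$ of the deformed problem \eqref{ns}--\eqref{BC}.
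\end{lemma}

\begin{proof}
The functions $v,v_x,p,p_x$ are bounded in $C^{\alpha,\alpha/2}$. Hence $u^+$, and then $\theta^+$, are bounded in $C^{2+\alpha,1+\alpha/2}$. The third equation is solved along paths. With $F$ its right-hand side,
\begin{equation}\label{duh}
w^+(x,t)=w^+(0,\eta)\,e^{-\int_\eta^tp/\mu}+\int_\eta^tFe^{-\int_\tau^tp/\mu}\,d\tau ,
\end{equation}
where all integrands are evaluated on $X(\cdot\,;x,t)$. Now $p$ and $F$ are bounded and Lipschitz in $x$, and $w^+(0,\cdot)$ is bounded in $C^{(1+\alpha)/2}$. So $w^+$ is bounded in $C^{1/2}$ as a function of $(x,t)$. Precompactness follows. Continuity follows from precompactness and uniqueness for \eqref{lin}.

At a fixed point, the momentum and temperature equations hold by construction. Subtracting the third equation of \eqref{lin} from the first, and using $\mu v_x=u-w$, we get $(v_x)\md=vu_{xx}$. Equivalently,
\[
(v_x)_t+(uv_x-vu_x)_x=0
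\]
in the sense of distributions. The boundary condition for $w$ says that $uv_x-vu_x=-(1/\rho_0)'$ at $x=0$. Integrating from $0$ to $x$, we obtain $v_t+uv_x=vu_x$. Thus $v\in C^1$, and $\rho=1/v$ solves the continuity equation.
\end{proof}

\subsection{Computation of the degree}

\begin{proposition}\label{proper}
For $L$ large enough, $\cT$ has no fixed point on $\partial\cO_L$.
\end{proposition}

We first dispose of constant data.

\begin{lemma}\label{const}
For $\lambda=0$ and any $\nu\in[0,1]$, the only $T$-periodic solution is $\rho=u=\theta=1$.
\end{lemma}

\begin{proof}
Identity \eqref{bal} holds with $\nu R$ in place of $R$, including for $\nu=0$. Here $\bar u=\bar\theta=j_0=1$ and $j_1=\rho(1)$, so it reads
\[
\cB'+D=c_v(1-j_1)-\nu Rj_1\ln j_1 .
\]
Periodicity of $M$ gives $\int_0^T(j_1-1)\,dt=0$. As $j_1\ln j_1\ge j_1-1$, integration over a period gives $\int_0^TD\,dt\le0$. Hence $u=\theta=1$. Then $\rho_t+\rho_x=0$ and $\rho(0)=1$, so $\rho=1$.
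\end{proof}

\begin{proof}[Proof of Proposition \ref{proper}]
It suffices to bound $\|U\|_\cX$, $1/v$, $1/\theta$ and $t-\eta$ for all fixed points, independently of $L$. For $\lambda=0$ this follows from Lemma \ref{const}.

Let $\nu=1$. By periodicity, the bounds of Theorem \ref{diss} hold for all $t$, uniformly in $\lambda$. With \eqref{age}, they control $1/v$, $1/\theta$ and $t-\eta$. They also bound $v$ in $L^\infty_tH^1_x$ and $v_t$ in $L^\infty_tL^2_x$, so $v$ is uniformly H\"older continuous.

We may therefore apply the $W^{2,1}_q$ estimates \cite[Ch.~IV, Thm.~9.1]{LSU}, localized in time, to the first two equations of \eqref{lin}. They bound the solution in $W^{2,1}_q$ in terms of the boundary data, its supremum, and the $L^q$ norm of the right-hand side. We use also the embedding $W^{2,1}_q\subset C^{2-3/q,\,1-3/(2q)}$ for $q>3$ \cite[Ch.~II, Lemma~3.3]{LSU}. All bounds below are taken over one period and are uniform.

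Applying $\|f\|_\infty^2\le2\|f\|\|f_x\|$ to $z_x$ and $\vt_x$ bounds $u_x$ and $\theta_x$ in $L^4_tL^\infty_x$. By \eqref{wq}, $w$ is bounded in $L^\infty_tL^4_x$, and hence $p_x$ is bounded in $L^4$. So $u$ is bounded in $W^{2,1}_4$, and $u_x$ is bounded. The right-hand side of the temperature equation is then bounded, so $\theta$ is bounded in $W^{2,1}_6\subset C^{3/2,3/4}$.

By \eqref{wpt}, $w$ is now bounded, and therefore so is $p_x$. Thus $u$ too is bounded in $C^{3/2,3/4}$. In \eqref{duh}, it follows that $w(0,\cdot)$ is bounded in $C^{1/4}$, that $p$ and $F$ are bounded and $\frac12$-H\"older in $x$, and that $X$ and $\eta$ are uniformly Lipschitz. Hence $w$ is bounded in $C^{1/4}$ as a function of $(x,t)$. This bounds $\|U\|_\cX$.
\end{proof}

\begin{theorem}[Large-data periodic solutions]\label{main}
Let $\mu,\kappa,R,c_v,T>0$, and let $\rho_0,u_0,\theta_0,u_1,\theta_1$ be any positive, $T$-periodic $C^2$ functions. Then \eqref{ns}--\eqref{BC} has a $T$-periodic classical solution with $\rho,\theta>0$. Every such solution satisfies the bounds of Theorem \ref{diss} for all $t$.
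\end{theorem}

\begin{proof}
Fix $L$ as in Proposition \ref{proper}. By Lemma \ref{compact} and homotopy invariance for open subsets of $\Pi\times\cX$ \cite{LS}, the Leray--Schauder degree of $\mathrm{Id}-\cT(\lambda,\nu,\cdot)$ at $0$, on the corresponding slice of $\cO_L$, is constant along $\Pi$.

At $(\lambda,\nu)=(0,0)$ we have $p=0$, and \eqref{lin} gives successively $u^+=1$, $\theta^+=1$ and $w^+=1$, whatever $U$. So $\cT(0,0,\cdot)$ is the constant map with value $(1,0,0)$. This point lies in the slice, and the degree is $+1$.

The degree is therefore $+1$ at $(\lambda,\nu)=(1,1)$. Hence there is a fixed point, which is a solution by Lemma \ref{compact}. The last assertion follows from Theorem \ref{diss} and periodicity.
\end{proof}

\begin{remark}
For constant boundary data, $\cT$ preserves the closed subspace of time-independent triples. Running the argument in that subspace recovers the existence of steady solutions proved in \cite{BMZ}.
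\end{remark}

\noindent{\bf Conclusion}: {\it Periodic inflow-outflow data of any size sustain a periodic flow, and the set of such flows is bounded and has total degree one.}

\end{document}
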